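# A note on the elementary solutions of the Burgers equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kudryashov and Sinelshchikov reduced 70 solutions of the Burgers equation, obtained by the Exp-function method, to one classical travelling wave. We drop the travelling wave assumption and find all solutions that are elementary functions of $x$. We also find all solutions that are elementary, with bounded residues, at as few as two instants. They come from Gaussian packets and Mordell integrals. Four such instants with an irrational cross-ratio leave only the packets, and the number four is optimal.

## 1. Introduction

Kudryashov and Sinelshchikov [1] examined the 70 solutions given in [2] for the Burgers equation, which we normalize as

$$u_t+uu_x=u_{xx}.\tag{1}$$

They observed that the travelling waves of Eq. (1) satisfy a Riccati equation, so that no method can give a new travelling wave. This leaves open what other explicit formulae can solve Eq. (1). The Cole–Hopf transformation [3, 4]

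$$u=-2z_x/z,\qquad z_t=z_{xx}\tag{2}$$

gives every solution, but does not show which ones are elementary.

Exact solutions were tabulated by Benton and Platzman [5]. The reduction operators and generalized symmetries of Eq. (1) were classified in [6, 7]. Buchstaber and Netay [8] constructed solutions from a differential-algebraic ansatz. Beloshapka [9] listed the solutions of the heat equation of analytic complexity at most one. Each of these results concerns a particular ansatz or type of symmetry.

Two other works are close to our problem. Mordell [10], following Riemann, Kronecker and Ramanujan, studied the integrals

$$\int \frac{e^{Ay^2+By}}{e^{Cy}+D}\,dy,\tag{3}$$

which are elementary in $B$ when $\pi iA/C^2$ is rational. Etingof, Kazhdan and Polishchuk [11] used stationary phase to study when the Fourier transform of a single product of powers and an exponential has the same form.

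Here a function of $x$ is *elementary* in Liouville's sense: on some disc it is obtained from $\mathbb C(x)$ by finitely many algebraic operations, exponentials and logarithms. We make no ansatz for the dependence on $t$. Our main result is a converse to Mordell's evaluation, for which we know of no earlier version.

## 2. Elementary solutions of the Burgers equation

Let $\Delta$ be an open disc or half-plane in the $t$-plane, and let $\mathcal H(\Delta)$ be the space of holomorphic solutions of $z_t=z_{xx}$ on $\mathbb C\times\Delta$. We recall three classical facts (see [12]).

**(H1)** Every solution $u$ of Eq. (1) holomorphic on $\{|x-x_0|<\delta\}\times\Delta$ has the form (2) with $z\in\mathcal H(\Delta)$. Indeed, by Cauchy's estimates the series

$$z=\sum_{n\ge0}\Big(\partial_t^nz(x_0,t)\frac{(x-x_0)^{2n}}{(2n)!}+\partial_t^nz_x(x_0,t)\frac{(x-x_0)^{2n+1}}{(2n+1)!}\Big)$$

converges for all $x$. For $\Delta=\{|t-t_0|<\rho\}$, the same estimates show that $f=z(\cdot,t_0)$ satisfies $\limsup|x|^{-2}\log|f(x)|\le 1/(4\rho)$. Conversely, Poisson's integral extends each such entire $f$ to a unique element of $\mathcal H(\Delta)$.

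By Widder's representation of positive solutions, this setting includes every smooth real solution of Eq. (1) on $\mathbb R\times(T_0,T_1)$. In that case $\Delta$ is the disc with diameter $(T_0,T_1)$.

**(H2)** For $m_1m_4-m_2m_3=1$, the Appell transformation

$$z\mapsto (m_3t+m_4)^{-1/2}e^{-m_3x^2/(4(m_3t+m_4))}\,z\Big(\frac{x}{m_3t+m_4},\frac{m_1t+m_2}{m_3t+m_4}\Big)$$

preserves the heat equation.

**(H3)** Let $\mathcal E$ be the ring of finite sums $\sum p_\lambda(x)e^{\lambda x}$ with polynomial coefficients. The operators

$$G_s=x+2(t-s)\partial_x,\qquad e^{\lambda G_s}z=e^{\lambda x+\lambda^2(t-s)}z(x+2\lambda(t-s),t)$$

act on $\mathcal H(\Delta)$. For $D\in\mathcal E$, the operator $D(G_s)$ multiplies $z(\cdot,s)$ by $D(x)$.

A *packet* is a finite linear combination of the solutions

$$\partial_p^{\,n}e^{px+p^2t},\qquad \partial_p^{\,n}\Big((t-\tau)^{-1/2}e^{-(x-p)^2/(4(t-\tau))}\Big),\qquad p\in\mathbb C,\ \tau\notin\Delta.\tag{4}$$

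We call $\tau=t_0+1/(4a)$ the *focal time* of $e^{ax^2}$ at the instant $t_0$, with $\tau=\infty$ for $a=0$. Appell transformations move focal times and instants by the same Möbius map. The values of packets at $t_0$ are the linear combinations of the functions

$$x^le^{ax^2+bx}\tag{5}$$

whose focal times lie outside $\Delta$.

Let $0\ne z\in\mathcal H(\Delta)$ and $u=-2z_x/z$. Denote by $\mathcal T(u)$ the set of $t\in\Delta$ for which the meromorphic function $u(\cdot,t)$ is elementary and has bounded residues. The residue condition says that the zeros of $z(\cdot,t)$ have bounded multiplicities. We shall see that it is automatic when $u(\cdot,t)$ has an elementary primitive.

It is also automatic for all but countably many $t$, because the set $\{z=z_x=0\}$ is discrete. Indeed, this set contains no line $t=\mathrm{const}$, by uniqueness. If $z$ vanished to order $m\ge2$ along a curve $x=\xi(t)$, then $z_{xx}$ would have order $m-2$ there and $z_t$ order at least $m-1$.

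For nonzero integers $r$ we introduce the entire functions

$$M_r(X)=\frac{e^{2\pi irX^2}-1}{e^{2\pi iX}-1}.$$

**Theorem 1.** *Two distinct instants $t_0,t_1\in\Delta$ belong to $\mathcal T(u)$ if and only if $z(x,t_0)$ is a finite linear combination of functions (5) and functions*

$$x^le^{ax^2+bx}M_r^{(m)}\Big(\frac{x-c}{\omega}\Big),\qquad\Big(a-\frac1{4(t_1-t_0)}\Big)\omega^2\in\pi i\,\mathbb Q.\tag{6}$$

Here $l,m\ge0$ are integers, $a,b,c,\omega\in\mathbb C$ and $\omega\neq0$. Poisson's integral of (6) is a combination of derivatives of Mordell integrals (3), with Gaussian factors.

**Theorem 2.** *Exactly one of the following cases holds, and each occurs.*

1. *$\mathcal T(u)$ has at most two points.*
2. *$\mathcal T(u)=\Delta\cap\mu(\mathbb Q\cup\{\infty\})\neq\emptyset$ for a Möbius map $\mu$.*
3. *$\mathcal T(u)=\Delta$ and $z$ is a packet.*

*In particular, $z$ is a packet if $\mathcal T(u)$ contains four points whose cross-ratio is not rational.*

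Together with the remark on residues, this gives the following.

**Corollary.** *Let $u$ be a solution of Eq. (1) that is holomorphic on a bidisc, or real and smooth on $\mathbb R\times(T_0,T_1)$. Then $u$ is elementary in $x$ for uncountably many $t$ if and only if $u=-2z_x/z$ for a packet (4).*

## 3. Analysis of the solutions at one instant

Let $\mathcal M$ be the field of functions that are meromorphic in $x^{1/m}$ for large $|x|$ and some $m$. Let $\mathcal O$ be its subring of holomorphic functions. Let $k\subset\mathcal M$ be the algebraically closed field of convergent Puiseux series at infinity.

A *phase* is a finite sum $\varphi=\sum c_qx^q$ with rational $q>0$. A *term* is a function $ce^\varphi$ with $0\ne c\in k$. Its degree is the largest exponent in $\varphi$, or zero if $\varphi=0$. Let $\mathcal K$ be the field generated by all terms, and $\mathcal K_{<2}$ the field generated by the terms of degree less than two.

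Each argument below involves only the $\mathbb Q$-span $\Phi$ of finitely many monomials $c_qx^q$. We call a ray *generic* if no nonzero monomial of $\Phi$ is purely imaginary on it or on the opposite ray. All but countably many rays are generic. In a sector around a generic ray, a nonzero finite sum of terms has one dominant term. Hence each nonzero $R\in\mathcal K$ has a *leading term* $h$ there:

$$R=h\,\big(1+O(e^{-|x|^\varepsilon})\big).$$

A nonzero finite sum of terms satisfies a linear differential equation over $k$. Its zeros therefore have bounded multiplicities for large $|x|$.

**Lemma 1.** *An elementary function $w$ that is meromorphic of finite order in $\mathbb C$ is algebraic over $\mathcal K$.*

*Proof.* Let $\Omega$ be the field of meromorphic functions of finite order in $\mathbb C$. We work on a small disc. Let $B_0$ be the field generated by $x$ and all $e^\psi$ with $\psi$ integral over $\mathbb C[x]$. Taking symmetric functions of the branches shows that $B_0$ is algebraic over $\Omega$.

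Choose a shortest tower $B_i=B_{i-1}(\varphi_i,e^{\varphi_i})$, $1\le i\le n$, such that $\varphi_i$ or $e^{\varphi_i}$ is algebraic over $B_{i-1}$, and $w$ is algebraic over $B_n$. No nontrivial integer combination of the $\varphi_i$ is integral over $\mathbb C[x]$, since otherwise the last step involved could be omitted.

We claim that $\operatorname{trdeg}(\Omega B_n/\Omega)\ge n$. Suppose not. By the Ax–Rosenlicht theorem [13, Theorem 1 and Proposition 4], there are nontrivial integer combinations $\psi_1,\dots,\psi_s$ of the $\varphi_i$, with $s\ge1$, and $\mathbb Q$-independent constants $\gamma_l$, such that all $e^{\psi_l}$ and $\sum\gamma_l\psi_l$ are algebraic over $\Omega$.

These functions are meromorphic on a finite branched covering of $\mathbb C$. The periods of each $d\psi_l$, including those around poles, lie in $2\pi i\mathbb Z$. Since $\sum\gamma_l\,d\psi_l$ is exact, they all vanish. So $\psi=\psi_1$ is holomorphic on the covering.

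The symmetric functions of the branches of $e^{\pm\psi}$ are entire and algebraic over $\Omega$, hence of finite order. Thus $|\operatorname{Re}\psi|\le r^N$ over $|x|\le2r$, for some $N>0$ and all large $r$. The two sums of $\operatorname{Re}\exp(\pm i\psi/r^N)$ over the branches are then positive harmonic functions, and their values at $x=0$ are bounded in $r$. Harnack's inequality gives $\operatorname{Im}\psi=O(r^N)$ over $|x|\le r$. So $\psi$ is integral over $\mathbb C[x]$, a contradiction.

Since $w\in\Omega$ and $\operatorname{trdeg}(B_n/B_0)\le n$, the claim implies that $w$ is algebraic over $B_0$. It remains to continue this relation to infinity, where each $e^\psi$ becomes a term. ∎

Parts (i) and (ii) of the next lemma are variants of Ritt's theorems [14]. For polynomial phases, see [15, 16].

**Lemma 2.**

(i) *An element of $\mathcal M$ that is algebraic over $\mathcal K$ belongs to $\mathcal K$.*

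(ii) *If $f\in\mathcal K\cap\mathcal O$ and $|f|\le Ce^{C|x|^2}$, then $f$ is uniquely a finite sum*

$$f=\sum_a e^{ax^2}R_a,\qquad R_a\in\mathcal K_{<2}.\tag{7}$$

(iii) *Let $0\neq f\in\mathcal M$ have finite order, and zeros and poles of bounded multiplicities. If $f'/f\in\mathcal K$, then $f\in\mathcal K$.*

*Proof.* The finitely many elements of $\mathcal K$ involved lie at the top of a tower

$$F_0=k,\qquad F_i=F_{i-1}(e^{ax^{q_i}}:a\in A_i),\qquad q_1<\dots<q_n,$$

where the $A_i\subset\mathbb C$ are finite-dimensional $\mathbb Q$-spaces. We use induction on $n$ and write $F=F_{n-1}$, $q=q_n$, $y^a=e^{ax^q}$.

Fix a generic ray. Every $h\ne0$ algebraic over $F_n$ is holomorphic and zero-free in a sector around it, with $\log|h|=O(|x|^q)$. The limit

$$v(h)=-\lim|x|^{-q}\log|h|$$

exists along the ray. Indeed, the set of limit points is connected, and it is finite because the two largest summands in an equation for $h$ are comparable at each point. The valuation $v$ is trivial on the algebraic closure $\bar F$. By the Borel–Carathéodory inequality $h'/h$ grows at most polynomially, so $v(h')\ge v(h)$.

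The series $\sum c_ay^a$, with $a\in A_n$, $c_a\in\bar F$ and $v(y^a)\to+\infty$, form a complete valued field. Its value group is divisible and its residue field is algebraically closed of characteristic zero, so it is algebraically closed. Hence $h$ has such an expansion, convergent for $v$, which can be differentiated termwise. For $h\in F_n$ the coefficients lie in $F$.

We use the following observation.

($*$) *Let $f\in\mathcal O$ and $|f|\le Ce^{\sigma|x|^q}$. If $L\in F[\partial_x]$ and $Lf=O(e^{-M|x|^q})$ on the ray for some $M>\sigma$, then $Lf=0$.*

Indeed, after clearing denominators, $Lf$ is a holomorphic function of $x^q$ of exponential type at most $\sigma$. If it were nonzero, its Phragmén–Lindelöf indicator $I$ would violate the inequality $I(\theta)+I(\theta+\pi)\ge0$ [17].

(i) The case $n=0$ is clear. Multiplying by the leading coefficient of an equation for $f$, we may assume that $f$ is integral over the ring of finite sums of terms. Then $f\in\mathcal O$ and $|f|\le Ce^{\sigma|x|^q}$.

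A long partial sum of the expansion of $f$ is annihilated by some nonzero $L\in F[\partial_x]$. By ($*$), $Lf=0$. Then $L$ annihilates each of the linearly independent functions $c_ay^a$, so the expansion is finite. An automorphism of $\bar F/F$, extended so as to fix the $y^a$, fixes $f$ only if it fixes every $c_a$. Thus $c_a\in F_n(f)\subset\mathcal M$, and $c_a\in F$ by induction.

(ii) If $q\ge2$, the same argument gives a finite sum $f=\sum c_ay^a$ with $c_a\in F$. If $q>2$, the growth of $f$ forces $f=c_0$, and we descend in the tower. Uniqueness follows by comparing sizes on a generic ray.

(iii) For $n=0$, integration gives $f=x^\gamma ce^\varphi$, and $\gamma$ is rational because $f\in\mathcal M$.

Let $n>0$ and $f'/f=N/D$, with $N,D$ finite sums of terms. Multiplying $f$ by a power of $D$, we may assume $f\in\mathcal O$. Its zeros are zeros of $D$, and their multiplicities are bounded. By Hadamard's factorization in the variable $x^{1/m}$, we may divide $f$ by some $e^\varphi$ and assume that its order is at most $q$.

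For large $l$, the function $D^l/f$ also belongs to $\mathcal O$ and has order at most $q$. Therefore $f'/f=O(|x|^{q-1+\varepsilon})$ on each generic ray, for every $\varepsilon>0$. Since $f'/f$ has a leading term, this also holds with $\varepsilon=0$. Integration and the Phragmén–Lindelöf principle give $|f|\le Ce^{\sigma|x|^q}$.

We have $v(f'/f)\ge0$. The exponents $a$ in the expansions of all the functions $f^{(j)}/f$ lie in the monoid generated by the exponents of $f'/f$. Only finitely many elements of this monoid satisfy $v(y^a)\le2\sigma$. Linear algebra gives a nonzero $L\in F[\partial_x]$ with $v(Lf/f)>2\sigma$, and ($*$) gives $Lf=0$.

Thus the $f^{(j)}/f$ span a finite-dimensional $F$-space. Write it as $P^{-1}W$, where $W$ lies in a Laurent polynomial ring $F[y^a:a\in\Lambda]$, the group $\Lambda$ is finitely generated, and the elements of $W$ have no common factor. Put $f_0=f/P$ and $w=f_0'/f_0$.

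The space $W$ is stable under $\partial_x+w$. As its elements have no common factor, $w$ is a Laurent polynomial. If $w\notin F$, order the group $\Lambda$ so that the largest exponent of $w$ is positive. Then $\partial_x+w$ raises the largest exponent of every nonzero element, which is impossible in finite dimension. So $w\in F$, and the induction hypothesis applies to $f_0$. ∎

Lemmas 1 and 2(i) show that an elementary $z(\cdot,t)$ belongs to $\mathcal K$, and so has zeros of bounded multiplicities. This proves the remark on primitives in Section 2.

**Lemma 3.** *If $t_0\in\mathcal T(u)$, then $z(\cdot,t_0)$ has the form (7). An entire function of the form (7), bounded by $Ce^{C|x|^2}$, is the value at $t_0$ of an element of $\mathcal H(\Delta)$ if and only if the focal times of its nonzero summands lie outside $\Delta$.*

*Proof.* For the first assertion, apply Lemmas 1 and 2(i) to $u(\cdot,t_0)$, and then Lemma 2(iii) and (ii) to $z(\cdot,t_0)$.

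For the second, we may assume by (H2) that $\Delta$ is a disc centred at $t_0$. The indicator of (7) is $\max_a\operatorname{Re}(ae^{2i\theta})$ for generic $\theta$, and by continuity for all $\theta$. The type is therefore $\max|a|$, and we apply (H1). ∎

## 4. Analysis of the solutions at two instants

We now compare leading terms at two instants by the saddle point method, in the spirit of [11]. The main point is that the saddle point series has to converge. For the related summability theory of the heat equation, see [18].

We use the Ramis–Sibuya theorem and Watson's lemma in the following form [19]. Suppose that bounded holomorphic functions are given on sectors covering a neighbourhood of infinity in the variable $x^{1/m}$, and that their differences on the overlaps are $O(e^{-\varepsilon|x|^2})$. Then they have a common asymptotic series. If this series converges, each function whose sector has opening greater than $\pi/2$ in $x$ equals its sum.

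**Lemma 4.** *Let $z\in\mathcal H(\Delta)$ have the form (7) at $t_0$ and $t_1$, and let $R$ and $S$ be the respective summands with $a=0$. Suppose that $\operatorname{Re}t_0\ne\operatorname{Re}t_1$, and that all finite focal times satisfy*

$$\operatorname{Re}\tau<\min(\operatorname{Re}t_0,\operatorname{Re}t_1).$$

*Then $R$ and $S$ are both zero or both nonzero. In the second case, on each generic ray near the positive axis, their leading terms are the values at $t_0$ and $t_1$ of one packet $p(x,t)e^{\lambda x+\lambda^2t}$, with $p$ a polynomial. The required nearness depends only on $t_0,t_1$ and the focal times.*

*Proof.* The hypotheses survive small rotations $(x,t)\mapsto(e^{i\theta}x,e^{2i\theta}t)$, so we take the ray to be the positive axis. By symmetry let $\operatorname{Re}t_1>\operatorname{Re}t_0$. Put $f=z(\cdot,t_0)$, $g=z(\cdot,t_1)$ and $\kappa=1/(4(t_1-t_0))$.

The differences $f-R$ and $g-S$ are $O(e^{-\varepsilon|x|^2})$ in sectors around the real axis. Poisson's integral of $f$ is therefore holomorphic for $\operatorname{Re}t>\operatorname{Re}t_0$. It agrees with $z$ for small positive $t-t_0$, so

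$$g(x)=\sqrt{\kappa/\pi}\int_{\mathbb R}f(y)e^{-\kappa(x-y)^2}dy.\tag{8}$$

If $R=0$, then $g$ has Gaussian decay and $S=0$. Assume now that $R$ has the leading term $h=ce^\psi$.

*The saddle point.* As $\deg\psi<2$, the equation $\psi'(\eta)=2\kappa(\eta-x)$ has a solution $\eta=x+o(x)$ in $k$. Set

$$\psi^*(x)=\psi(\eta)-\kappa(x-\eta)^2,\qquad H(x)=c(\eta)e^{\psi^*(x)}.$$

Then $H$ is a term of degree less than two. Since $\psi''\to0$,

$$h(\eta+s)e^{-\kappa(x-\eta-s)^2}=H(x)\,\frac{c(\eta+s)}{c(\eta)}\,e^{-(\kappa+o(1))s^2}.\tag{9}$$

This is uniform in $s$ as long as the segment $[\eta,\eta+s]$ stays at distance at least $\delta|x|$ from the origin. The middle factor is then $O((1+|s|)^C)$.

Choose a small $\alpha_0>0$ with $\operatorname{Re}(\kappa e^{2i\alpha})>0$ for $0\le\alpha\le\alpha_0$. For $\alpha\in\{0,\alpha_0\}$ and $j\in\mathbb Z$, define

$$J_{\alpha,j}(x)=\sqrt{\kappa/\pi}\int h(y)e^{-\kappa(x-y)^2}dy.$$

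The integral is taken along a line of direction $e^{i\alpha}$, far from the origin, in the half-plane $j\pi<\arg y-\alpha<(j+1)\pi$. It does not depend on the line and is entire in $x$.

For large $x$ in a closed subsector of this half-plane, we move the line through $\eta$. By (9), $J_{\alpha,j}/H\to1$. Truncation to $|s|\le\delta|x|$ changes this ratio by $O(e^{-\varepsilon|x|^2})$, and so does rotation of the truncated segment from direction $0$ to direction $\alpha_0$. The ratios $J_{\alpha,j}/H$ thus satisfy the hypotheses of the Ramis–Sibuya theorem, on sectors of opening close to $\pi$.

Let $J=J_{\alpha_0,-1}$, whose sector contains the positive axis. For $x\to+\infty$, we truncate (8) to $|y-x|\le\delta x$ and move the segment through $\eta$. The error is $O(e^{-\varepsilon x^2})$. On the new segment $f=h(1+O(e^{-x^\varepsilon}))$, so that, after decreasing $\varepsilon$,

$$g/H=J/H+O(e^{-x^\varepsilon}).$$

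Hence $S\ne0$, and its leading term $h_1$ satisfies $h_1/H\to1$. In particular, $h_1$ and $H$ have the same phase.

*Convergence.* The asymptotic series of $J/H$ is that of $h_1/H\in k$, which converges. Therefore $J=h_1$. So $h_1$ extends to an entire function of order less than two with finitely many zeros. By Hadamard's theorem, $h_1=p_1(x)e^{\lambda x}$ with a polynomial $p_1$.

It follows that $\psi^*-\lambda x$ is a bounded element of $k$. Since $d\psi^*/dx=\psi'(\eta)$, we get $\psi'(\eta)=\lambda+o(1/\eta)$, and so $\psi=\lambda x$.

Let $w$ be the packet with $w(\cdot,t_1)=h_1$, and write $w(\cdot,t_0)=p_0e^{\lambda x}$. If $c\ne p_0$, the saddle point argument applied to $z-w$ shows that $S-h_1$ has a leading term of phase $\lambda x$. This is impossible, because $h_1$ is the leading term of $S$. Thus $h=w(\cdot,t_0)$. ∎

**Lemma 5.** *If $z\in\mathcal H(\Delta)$ has the form (7) at two distinct instants $t_0,t_1$, then $D(G_{t_0})z$ is a packet for some nonzero $D\in\mathcal E$.*

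*Proof.* Let $\Theta$ be the set of focal times occurring at either instant. It is disjoint from $\Delta$ by Lemma 3. We use induction on its size. If it is empty, then $z=0$.

Take a closed disc on the Riemann sphere that has $t_0,t_1$ in its interior and meets $\Theta$ in just one point, on its boundary. To obtain one, inflate a disc in $\Delta$ until it touches $\Theta$, and then shrink it slightly while keeping one point of contact. An Appell transformation sends this point to $\infty$ and the disc to a right half-plane. After a small rotation Lemma 4 applies, and $R\ne0$. It suffices to prove the assertion in these coordinates.

Fix a ray as in Lemma 4. Write $R=N/D$ with finite sums of terms, normalized so that the leading term of $D$ is $1$. By Lemma 4, the leading term of $N$ has degree at most one. All terms of $N$ and $D$ of higher degree are therefore $O(e^{-|x|^{1+\varepsilon}})$. Omitting them gives $R_0=N_0/D_0$, with

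$$R-R_0=O(e^{-|x|^{1+\varepsilon}})\tag{10}$$

in a sector around the ray.

Let $B$ be the field generated by the terms of degree less than one with phases in $\Phi$. As in Lemma 2, expand $R_0=\sum b_\mu e^{\mu x}$, with $0\ne b_\mu\in B$, in decreasing order of size. We claim that every $b_\mu$ is a polynomial.

Suppose this holds for the earlier coefficients, and subtract the corresponding packets from $z$. By Lemma 4, the leading term of $b_\mu$ is a polynomial $p$. Subtract the packet with value $pe^{\mu x}$ as well. If $b_\mu\ne p$, the next leading phase is $\mu x$ plus a nonzero phase of degree less than one, contrary to Lemma 4. This proves the claim.

Now apply a $\mathbb C(x)$-linear map $B\to\mathbb C(x)$ to the coefficients in the identity $D_0\sum b_\mu e^{\mu x}=N_0$. We choose the map so that it does not annihilate $D_0$. After clearing denominators we get $R_0=N_1/D_1$ with $N_1,D_1\in\mathcal E$.

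Let $z_1=D_1(G_{t_0})z-w$, where $w$ is the packet with $w(\cdot,t_0)=N_1$. By (H3), $z_1$ has the form (7) at both instants, with focal times in $\Theta$. Its summand with $a=0$ at $t_0$ is $D_1(R-R_0)$. By (10) and Lemma 4, this summand vanishes, and so does the one at $t_1$. Thus $z_1$ has fewer focal times, and the induction hypothesis completes the proof. ∎

## 5. Analysis of the poles and reduction to the formulae (5) and (6)

Let $\mathcal D$ be the commutative domain of operators $f\mapsto\sum_jp_j(\partial_x)f(x+h_j)$, where the $p_j$ are polynomials and $h_j\in\mathbb C$. For a progression $c+\omega\mathbb Z$, put $Y=e^{2\pi i(x-c)/\omega}$.

An element of $\mathcal E$ that vanishes at $c+n\omega$ for all large $n$ is divisible by $Y-1$. Indeed, modulo $Y-1$ it equals a sum $\sum p_\lambda e^{\lambda x}$ with distinct numbers $e^{\lambda\omega}$, and all $p_\lambda$ must then vanish. We call a sequence *recurrent* if it is an exponential polynomial in $n$ for large $n$.

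**Lemma 6.** *Let $\alpha\in\mathbb C$ and let $R$ be a quotient of elements of $\mathcal E$. There is a nonzero $L\in\mathcal D$ with $L(e^{\alpha x^2}R)\in e^{\alpha x^2}\mathcal E$ if and only if $R$ is the sum of an element of $\mathcal E$ and finitely many fractions*

$$\frac{E(x)}{(e^{2\pi i(x-c)/\omega}-1)^m},\qquad E\in\mathcal E,\quad\alpha\omega^2\in\pi i\,\mathbb Q.\tag{11}$$

*Each progression $c+\omega\mathbb Z$ can be taken to contain infinitely many poles of $R$.*

*Proof. Sufficiency.* The functions $R$ admitting such an $L$ form a vector space, so consider $R=x^le^{bx}(Y-1)^{-m}$. Choose a positive integer $N$ with $j=N\alpha\omega^2/(\pi i)\in\mathbb Z$. The shift $T$ by $N\omega$ multiplies $e^{\alpha x^2+bx}$ by $\gamma Y^j$ for a constant $\gamma$. Hence $(T-\gamma)(e^{\alpha x^2}R)$ is a combination of functions of the same kind, with smaller $m$, or with the same $m$ and smaller $l$. We conclude by induction.

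*Necessity: the denominator.* We work in the factorial ring $\mathbb C[x][e^{\lambda x}:\lambda\in\Lambda]$, for a sufficiently large finitely generated group $\Lambda$. By hypothesis this ring contains

$$\sum_je^{2\alpha h_jx+\alpha h_j^2}R_j(x+h_j),\qquad R_j=p_j(\partial_x+2\alpha x)R,$$

where the $h_j$ are distinct and $p_j\ne0$. A prime $P$ does not divide $P'$, since otherwise it would have no zeros and would be a unit. So the denominators of $R_j$ and $R$ contain the same primes.

Let $P$ be one of them, and suppose that its translates are pairwise non-associate. Order $\mathbb C$ lexicographically. Take the largest $h$ such that $P(x+h)$ divides the denominator of $R$, and take the largest $h_j$. Then $P(x+h+h_j)$ occurs in exactly one denominator in the sum, a contradiction.

Thus $P(x+h)$ is associate to $P(x)$ for some $h\ne0$. Translation preserves the frequencies $\lambda$, so $P(x+h)=CP(x)$ for a constant $C$. Comparing coefficients shows that $P$ is a unit times a polynomial in $e^{2\pi ix/h}$ with constant coefficients.

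The denominator of $R$ is therefore a product of factors $Y-1$. We replace commensurable steps $\omega$ by a common multiple. Any two distinct progressions then meet in at most one point.

*Necessity: the principal parts.* Let $c+\omega\mathbb Z$ be one of these progressions, containing infinitely many poles. Changing the sign of $\omega$ if necessary, we assume that they occur for $n\to+\infty$. Put $V=e^{\alpha x^2}R$.

For a coset $C\in\mathbb C/\omega\mathbb Q$, let $V_C$ be the family of principal parts of $V$ at the points of $C$, taken modulo finite families. Only finitely many $V_C$ are nonzero, and $L$ annihilates their sum.

Order the torsion-free group $\mathbb C/\omega\mathbb Q$, and give the shift by $h$ the degree $-h$. The highest homogeneous part $L_0$ of $L$ annihilates the highest $V_C$. Then $LL_0$ annihilates the sum of the others. By induction, a power of $L_0$ annihilates every $V_C$.

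Take $C=c+\omega\mathbb Q$. After composing with a shift, we may assume that this power has shifts in $\delta\mathbb Z$, and that $V_C$ is supported on $c+\delta\mathbb Z$, where $\delta=\omega/N$. Write the principal part at $c+n\delta$ as $P_n(\partial_x)(x-c-n\delta)^{-1}$. The polynomials $P_n$ have bounded degree and satisfy a nontrivial relation

$$\sum_{j=0}^K \tilde p_j\,P_{n+j}=0\qquad(n\ge n_0)$$

with fixed polynomials $\tilde p_j$ and $\tilde p_K\neq0$. A solution of this relation is determined by its first $K$ entries. So the shifts of $(P_n)$ span a finite-dimensional space over $\mathbb C$, and the coefficients of $P_n$ are recurrent. In particular, the principal parts of $V$ at $c+n\omega$ have recurrent coefficients.

On the other hand, the Laurent coefficients of $R$ at $c+n\omega$ are quotients of recurrent sequences. Comparing the highest polar coefficients gives

$$Q^{n^2}A(n)=B(n),\qquad Q=e^{\alpha\omega^2},$$

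with recurrent $A,B$, where $A(n)=\sum_\rho A_\rho(n)\rho^n\neq0$. A constant coefficient recurrence for $B$ yields

$$\sum_{j=0}^{d}\beta_jQ^{j^2}Q^{2jn}A(n+j)=0,\qquad\beta_d\ne0.$$

If $Q$ is not a root of unity, choose a base $\rho$ of $A$ such that no $Q^{2j}\rho$ with $j>0$ is a base of $A$. Then $Q^{2d}\rho$ occurs only in the last summand, which is impossible. Hence $\alpha\omega^2\in\pi i\mathbb Q$.

Now $Q^{-n^2}$ is periodic, so the principal parts of $R$ at $c+n\omega$ also have recurrent coefficients. Every recurrent sequence is eventually $E(c+n\omega)$ for some $E\in\mathcal E$. We can thus remove these principal parts, for large $n$, by subtracting fractions (11) in decreasing order of $m$. When this is done for every progression, the divisibility remark cancels all factors of the denominator. ∎

**Proof of Theorem 1.** Put $\sigma(t)=1/(4(t-t_0))$ and $\sigma=\sigma(t_1)$. At the instant $t_0$,

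$$G_{t_1}=-\frac1{2\sigma}\,e^{\sigma x^2}\partial_x\,e^{-\sigma x^2}.$$

So the operators $D(G_{t_1})$, $D\in\mathcal E$, act there as the operators $e^{\sigma x^2}Le^{-\sigma x^2}$, $L\in\mathcal D$.

Let $t_0,t_1\in\mathcal T(u)$. By Lemmas 3 and 5, the coefficients $R_a$ of $z(\cdot,t_0)$ in (7) are quotients of elements of $\mathcal E$. By Lemma 5 with the instants interchanged, some $D(G_{t_1})z$ with $D\ne0$ is a packet. Since (7) is unique, each $R_a$ satisfies the conditions of Lemma 6 with $\alpha=a-\sigma$.

Conversely, suppose that $z(\cdot,t_0)$ has the form (7) and that all $R_a$ satisfy these conditions. The product of the corresponding operators $L$ gives $D\ne0$ such that the value of $D(G_{t_1})z$ at $t_0$ is a combination of functions (5). By Lemma 3, $D(G_{t_1})z$ is a packet. Its value at $t_1$ is $D(x)z(x,t_1)$, so $t_0,t_1\in\mathcal T(u)$. This applies to all combinations of (5) and (6).

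It remains to convert the fractions (11) into the functions (6). Using partial fractions, we make commensurable steps equal, and so large that $(a-\sigma)\omega^2\in2\pi i\mathbb Z$ in every fraction. For each progression, choose one value $a_*$ among the values of $a$ that occur with it. For any other such $a$, the number $r=(a-a_*)\omega^2/(2\pi i)$ is an integer, and

$$\frac{e^{ax^2}}{Y-1}=e^{a_*x^2+bx+b_0}\Big(M_r\Big(\frac{x-c}\omega\Big)+\frac1{Y-1}\Big)$$

for suitable constants $b,b_0$. Every function $e^{ax^2}E\,(Y-1)^{-m}$ is obtained from the left side by a differential operator with coefficients in $\mathcal E$.

Thus, modulo combinations of (5) and (6), each progression contributes a single fraction $e^{a_*x^2}E\,(Y-1)^{-m}$. This fraction has finitely many poles, since $z(\cdot,t_0)$ is entire and distinct progressions meet in at most one point. By the divisibility remark, it is a combination of functions (5). ∎

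**Proof of Theorem 2.** Suppose that $z$ is not a packet and that $t_0\ne t_1$ lie in $\mathcal T(u)$. Represent each $R_a$ as in Lemma 6, using only progressions that contain infinitely many of its poles. At least one fraction occurs. The steps $\omega$ are determined by the poles of $R_a$ up to rational factors.

By the preceding proof, an instant $t\in\Delta\setminus\{t_0\}$ belongs to $\mathcal T(u)$ if and only if

$$\sigma(t)\in a+\pi i\,\omega^{-2}\mathbb Q\quad\text{for all pairs }(a,\omega)\text{ that occur}.\tag{12}$$

These affine $\mathbb Q$-lines all contain $\sigma(t_1)$, so their intersection is that point or a whole $\mathbb Q$-line. Since $\sigma$ is a Möbius map with $\sigma(t_0)=\infty$, we obtain case 1 or case 2. Packets give case 3, and the examples below give the other two. ∎

**Example 1.** Let $\omega=(1+i)\sqrt\pi$, so that $\omega^2=2\pi i$, and take

$$z(x,0)=2+\frac{(1-e^{-x^2})\sinh(\sqrt\pi x)}{\cosh(\sqrt\pi x)-\cos(\sqrt\pi x)}=3-e^{-x^2}-M_{-1}(x/\omega)-M_1(-x/\bar\omega).$$

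By Lemma 3, $z\in\mathcal H(\Delta)$ for $\Delta=\{\operatorname{Re}t>-1/4\}$. For real $x$, the modulus of the fraction is at most $(\sinh2)/\pi$ when $\sqrt\pi|x|\le2$, and at most $\coth1$ otherwise. Both numbers are less than two. So $u$ is a smooth, bounded, real solution of Eq. (1) for $t\ge0$.

Condition (12) gives $\mathcal T(u)=\mathbb Q\cap\Delta$. This solution and its primitive are elementary at every rational $t\ge0$, while the primitive is elementary at no irrational $t$. Hence three instants do not force a packet, and "uncountably many" in the Corollary cannot be replaced by "a dense set of".

**Example 2.** With the same $\omega$ and $\Delta=\{\operatorname{Re}t>-1/8\}$, take

$$z(x,0)=M_{-1}(x/\omega)+e^{(1-\sqrt2)x^2}M_{-1}(2^{1/4}x/\omega).$$

Condition (12) becomes $1/(4t)\in\mathbb Q\cap(1+\sqrt2\,\mathbb Q)=\{1\}$. Therefore $\mathcal T(u)=\{0,1/4\}$.

The travelling waves of [1, 2] correspond to packets with two exponentials, or to their confluent limit. The Corollary extends the conclusion of [1] to every ansatz that is elementary in $x$, with any number of phases, nested exponentials, logarithms and radicals, and with arbitrary coefficients depending on $t$. Any such ansatz can only reproduce the formulae (2) and (4).

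We have not determined whether the residue condition can be omitted from Theorems 1 and 2 at the countably many instants where it might fail. The Corollary does not require it.

## References

1. N.A. Kudryashov, D.I. Sinelshchikov, A note on "New abundant solutions for the Burgers equation", arXiv preprint, December 2009.
2. A.H. Salas, C.A. Gómez, J.E. Castillo Hernández, New abundant solutions for the Burgers equation, Comput. Math. Appl. 58 (2009) 514–520.
3. E. Hopf, The partial differential equation $u_t+uu_x=\mu u_{xx}$, Comm. Pure Appl. Math. 3 (1950) 201–230.
4. J.D. Cole, On a quasi-linear parabolic equation occurring in aerodynamics, Quart. Appl. Math. 9 (1951) 225–236.
5. E.R. Benton, G.W. Platzman, A table of solutions of the one-dimensional Burgers equation, Quart. Appl. Math. 30 (1972) 195–212.
6. O.A. Pocheketa, R.O. Popovych, Reduction operators of Burgers equation, arXiv:1208.0232.
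7. D.R. Popovych, A. Bihlo, R.O. Popovych, Generalized symmetries of Burgers equation, arXiv:2406.02809.
8. V.M. Buchstaber, E.Yu. Netay, Differential-algebraic solutions of the heat equation, arXiv:1405.0926.
9. V.K. Beloshapka, Simple solutions of three equations of mathematical physics, Trans. Moscow Math. Soc. 79 (2018) 187–200.
10. L.J. Mordell, The definite integral $\int_{-\infty}^{\infty}\frac{e^{ax^2+bx}}{e^{cx}+d}dx$ and the analytic theory of numbers, Acta Math. 61 (1933) 323–360.
11. P. Etingof, D. Kazhdan, A. Polishchuk, When is the Fourier transform of an elementary function elementary?, arXiv:math/0003009.
12. D.V. Widder, The Heat Equation, Academic Press, 1975.
13. M. Rosenlicht, On Liouville's theory of elementary functions, Pacific J. Math. 65 (1976) 485–492.
14. J.F. Ritt, Algebraic combinations of exponentials, Trans. Amer. Math. Soc. 31 (1929) 654–679; On the zeros of exponential polynomials, ibid., 680–686.
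15. J. Guo, C.-L. Sun, J.T.-Y. Wang, A truncated second main theorem for algebraic tori with moving targets and applications, arXiv:2103.16087.
16. J. Heittokangas, K. Ishizaki, K. Tohge, Z.-T. Wen, Value distribution of exponential polynomials and their role in the theories of complex differential equations and oscillation theory, arXiv:2202.01574.
17. B.Ya. Levin, Distribution of Zeros of Entire Functions, American Mathematical Society, 1964.
18. D.A. Lutz, M. Miyake, R. Schäfke, On the Borel summability of divergent solutions of the heat equation, Nagoya Math. J. 154 (1999) 1–29.
19. M. Loday-Richaud, Divergent Series, Summability and Resurgence II, Lecture Notes in Math. 2154, Springer, 2016.
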